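\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill\rule[-2pt]{3pt}{6pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\numberwithin{equation}{section}

\title{Three eigenvalues and four valencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected regular graph with three distinct eigenvalues is strongly
regular. Nonregular graphs with three eigenvalues also exist, and de Caen
asked whether they can have more than three distinct valencies. The
question makes equally good sense for graphs with loops, whose adjacency
matrices include the symmetric uniform multiplicative designs of Ryser.
We settle it in this setting. We construct a connected graph with loops on
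$76$ vertices whose eigenvalues are $32$, $4$, $-4$ and whose valencies are
$20$, $25$, $41$, $52$. In particular, a uniform multiplicative design can
have four block sizes. For simple graphs, van Dam, Koolen and Xia (2015)
singled out the spectrum $\{30^{(1)},3^{(20)},(-3)^{(30)}\}$ as the smallest
putative example with four valencies, and left its existence as an open
problem. We solve this problem by proving that no graph has this spectrum.
All the proofs can be checked by hand. De Caen's question for simple graphs
remains open.
\end{abstract}

\section{Introduction}

Nonregular graphs with three distinct eigenvalues were studied by
Bridges-Mena \cite{B-M-2}, Muzychuk-Klin \cite{M-K} and van Dam \cite{D-1}.
There are infinite families with two valencies and a few examples with three
(see \cite{B-M-2,D-1,C-D-S,C-G-G-K,G-Y-1}, and \cite{G-Y-2} for recent
constructions). De Caen asked whether a connected graph with three
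eigenvalues has at most three valencies (\cite{C-D-S},
\cite[Problem 9]{D-2}). Van Dam-Koolen-Xia \cite{D-K-X} showed that four
eigenvalues allow arbitrarily many valencies. They also exhibited a putative
parameter set with three eigenvalues and four valencies, and asked whether it
can be realized. The matrix equation satisfied by a graph with eigenvalues
$\rho,\theta,-\theta$ appeared earlier in the theory of multiplicative
designs, due to Ryser \cite{R-1,R-2} and developed in \cite{B-M-1,D-S}. There
the diagonal of the matrix is unrestricted. In this paper we show that four
valencies do occur when the diagonal is unrestricted, and we show that the
parameter set of \cite{D-K-X} cannot be realized.

We fix our terminology. A \emph{graph with loops} on a finite set $V$ is given
by a symmetric $(0,1)$-matrix $A$ indexed by $V$. It is \emph{simple} if the
diagonal of $A$ is zero. We write $x\sim y$ if $A_{xy}=1$. The \emph{valency}
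$d_x$ of $x$ is the corresponding row sum of $A$. Multiplicities of
eigenvalues are written as exponents in parentheses. The symbols $I$, $J$ and
$\one$ denote an identity matrix, an all-one matrix (not necessarily square)
and an all-one vector.

\begin{dfe}[see \cite{R-2,D-S}]
A square $(0,1)$-matrix $N$ is the incidence matrix of a \emph{uniform
multiplicative design} if $NN^T=dI+\alpha\alpha^T$ for some $d>0$ and some
real vector $\alpha$. The row sums of $N$ are the \emph{block sizes}.
\end{dfe}

Our results are as follows.

\begin{theo}\label{theo:main}
There exists a connected graph with loops on $76$ vertices with spectrum
$\{32^{(1)},4^{(41)},(-4)^{(34)}\}$ and with the four valencies $20$, $25$,
$41$, $52$, which occur $8$, $48$, $16$, $4$ times respectively. Its
adjacency matrix satisfies
$$A^2=16I+\alpha\alpha^T,$$
where $\alpha$ takes the values $2,3,5,6$ on the four valency classes.
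\end{theo}
{\bf Remark:}\\
(1) The matrix $A$ defines a uniform multiplicative design with a polarity
and with four block sizes. We know of no earlier uniform multiplicative design
with more than three block sizes. The incidence graph of this design is a
simple bipartite graph with eigenvalues $\pm32,\pm4$, and it has four
valencies in each colour class. The examples with four valencies described in
\cite[\S2]{D-K-X} have two in each colour class.\\
(2) The number of valencies is still four if a loop is counted twice, or is
not counted at all.\\
(3) Any proof that a simple graph with three eigenvalues has at most three
valencies would have to use the vanishing of the diagonal of $A$.

\begin{theo}\label{theo:51}
There is no graph, with or without loops, with spectrum
$\{30^{(1)},3^{(20)},(-3)^{(30)}\}$.
\end{theo}
{\bf Remark:} This solves the problem posed at the end of \cite{D-K-X}.
According to computations reported there as unverified, this is the putative
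parameter set with four valencies that has the fewest vertices. The valencies
and the quotient matrix of such a graph are stated in \cite{D-K-X}. We derive
them from the spectrum in \S4.1, so that our proof does not depend on those
computations.\\

Theorem \ref{theo:main} does not answer de Caen's question for simple graphs.
The next theorem shows that no other choice of polarity turns our design into
a simple graph.

\begin{theo}\label{theo:loops}
Let $A$ be as in Theorem \ref{theo:main}, and let $B$ be a symmetric
$(0,1)$-matrix with $B^2=A^2$. Then neither $B$ nor $B-I$ is the adjacency
matrix of a simple graph.
\end{theo}

The moment identities that we need are collected in \S2. In \S3 we construct
the graph on $76$ vertices and prove Theorem \ref{theo:main} and Theorem
\ref{theo:loops}. In \S4 we prove Theorem \ref{theo:51}. In \S5 we record a
parameter set for a simple graph that we have not been able to decide.

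\section{Some basic facts on graphs with three eigenvalues}

Throughout this section $A$ is the adjacency matrix of a graph with loops on
$n$ vertices. We assume that its distinct eigenvalues are $\rho$, $\theta$,
$-\theta$, where $\rho>\theta>1$ and $\rho$ is simple. The facts below are
standard (cf.\ \cite{D-1,C-G-G-K}), and we include the short proofs.

\begin{pro}\label{pro:rankone}
There is a vector $\alpha$ with positive entries such that
$A\alpha=\rho\alpha$, $\|\alpha\|^2=\rho^2-\theta^2$ and
\begin{equation}\label{equ:basic}
A^2=\theta^2I+\alpha\alpha^T.
\end{equation}
In particular $d_x=\theta^2+\alpha_x^2$ for every vertex $x$.
\end{pro}
{\bf Proof} By the Perron-Frobenius theorem, $\rho$ has a nonnegative
eigenvector $\alpha$. We normalize it by $\|\alpha\|^2=\rho^2-\theta^2$. The
two sides of (\ref{equ:basic}) agree on $\alpha$ and on $\alpha^\perp$, so
they are equal. The diagonal gives the valencies. Suppose that $\alpha_x=0$.
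Then $\alpha$ vanishes on all the neighbours of $x$, and $d_x=\theta^2>1$. Two
distinct neighbours $y,z$ of $x$ then satisfy
$1\le(A^2)_{yz}=\alpha_y\alpha_z=0$, which is absurd.\qed\\

Let $m_j=\sum_x\alpha_x^j$. Thus $m_0=n$ and $m_2=\rho^2-\theta^2$.

\begin{pro}\label{pro:moments}
The following hold.
\begin{enumerate}
\item $m_3=(\rho-\theta^2)m_1$ and
$m_4=m_1^2-2\theta^2m_2-\theta^2(\theta^2-1)n$.
\item $(\rho+\theta)\bigl(m_2+\theta(\theta-1)n\bigr)\le m_1^2\le
(\rho-\theta)\bigl(m_2+\theta(\theta+1)n\bigr)$.
\item For every vertex $x$,
$$\sum_{y\sim x}1=\theta^2+\alpha_x^2,\qquad
\sum_{y\sim x}\alpha_y=\rho\alpha_x,\qquad
\sum_{y\sim x}\alpha_y^2=\theta^2-\theta^4+m_1\alpha_x-\theta^2\alpha_x^2.$$
\end{enumerate}
\end{pro}
{\bf Proof} The entries of $A\one$ are $\theta^2+\alpha_x^2$. Hence (1)
follows from $\alpha^TA\one=\rho m_1$ and $\|A\one\|^2=\theta^2n+m_1^2$. The
matrices
$$\theta I-A+\frac{\alpha\alpha^T}{\rho+\theta}\qquad\mbox{and}\qquad
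\theta I+A-\frac{\alpha\alpha^T}{\rho-\theta}$$
vanish on $\alpha$ and have eigenvalues $0$ and $2\theta$ on $\alpha^\perp$.
So they are positive semidefinite, and evaluating them at $\one$ gives (2).
The first two identities in (3) are in Proposition \ref{pro:rankone}. The left
hand side of the third is the $x$-entry of $A^2\one-\theta^2A\one$, which we
compute from (\ref{equ:basic}).\qed\\

\noindent
{\bf Remark:} If $\alpha$ takes at most three values, then (3) is a
nonsingular Vandermonde system for the numbers of neighbours of $x$ in the
valency classes. So the valency partition is equitable, as van Dam \cite{D-1}
proved. The same passage from moments to intersection numbers is used for
spherical designs in \cite{D-G-S} and for Euclidean designs in \cite{B-B}.
With four values the system is one equation short. In \S4.1 the missing
information comes from the nonnegativity of the unknowns.

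\section{A graph with loops having four valencies}

The graph consists of four copies of $\mathbb Z_4\times\mathbb Z_4$, joined by
a difference family, together with three cliques of size $4$. The cliques are
attached along parallel classes, as in the constructions of Wallis \cite{W}
and van Dam \cite{D-1}. We check the difference family by the usual character
method.

\subsection{The construction}

Let $R=\mathbb Z_4[\omega]$, where $\omega^2+\omega+1=0$. We write $(a,b)$ for
$a+b\omega$, and we define $\beta:R\to\mathbb Z_4$ by $\beta(a+b\omega)=b$.
Let $\pi=1+2\omega$, so that $\pi^2=1$ in $R$. Under multiplication by
$\omega$ the nonzero elements of $R$ fall into the following five orbits.
$$\begin{array}{ll}
T=\{2,2\omega,2\omega^2\}=\{(2,0),(0,2),(2,2)\},&\\[2pt]
U_+=\{1,\omega,\omega^2\}=\{(1,0),(0,1),(3,3)\},&U_-=-U_+,\\[2pt]
W_+=\{\pi,\pi\omega,\pi\omega^2\}=\{(1,2),(2,3),(1,3)\},\quad&W_-=-W_+.
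\end{array}$$
We define subsets $D_{jl}$ of $R$ for $0\le j,l\le3$ by
$$\begin{array}{ll}
D_{00}=R\setminus\{0\},&D_{11}=D_{22}=D_{33}=\{0\}\cup W_+\cup W_-,\\[2pt]
D_{01}=\{0\}\cup T\cup U_+,&D_{23}=T,\\[2pt]
D_{02}=\{0\}\cup U_-\cup W_+,\qquad&D_{12}=W_+,\\[2pt]
D_{03}=\{0\}\cup U_-\cup W_-,&D_{13}=W_-,
\end{array}$$
and $D_{lj}=-D_{jl}$. Note that $D_{jj}=-D_{jj}$ for each $j$.

Let $P_j=\{(j,x)\mid x\in R\}$ for $j=0,1,2,3$, and let
$C_k=\{[k,t]\mid t\in\mathbb Z_4\}$ for $k=0,1,2$. Let $P=\bigcup_jP_j$ and
$C=\bigcup_kC_k$. We define three maps $\lambda_k:P\to\mathbb Z_4$ by
$$\lambda_k(j,x)=\beta(\omega^kx)+e_j,\qquad(e_0,e_1,e_2,e_3)=(0,2,0,0).$$
For $x=(a,b)$ and $k=0,1,2$, the values of $\beta(\omega^kx)$ are $b$, $a-b$,
$-a$. Hence
\begin{equation}\label{equ:OA}
(\lambda_k,\lambda_l):P_j\to\mathbb Z_4\times\mathbb Z_4\ \mbox{ is a
bijection whenever }k\ne l.
\end{equation}

\begin{dfe}\label{dfe:graph}
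Let $\Gamma$ be the graph with loops on $P\cup C$ with the following
adjacency.
\begin{enumerate}
\item $(j,x)\sim(l,y)$ if and only if $y-x\in D_{jl}$.
\item $[k,t]\sim[l,u]$ if and only if $k=l$.
\item For $p\in P$ and $k=0,1$, we have $p\sim[k,t]$ if and only if
$\lambda_k(p)=t$.
\item For $p\in P$, we have $p\sim[2,t]$ if and only if $\lambda_2(p)\ne t$.
\end{enumerate}
\end{dfe}

The graph $\Gamma$ has $64+12=76$ vertices. Exactly the $60$ vertices outside
$P_0$ carry a loop. The partition $P_0,P_1,P_2,P_3,C_0,C_1,C_2$ is equitable,
with quotient matrix
\begin{equation}\label{equ:Q}
Q=\left[\begin{array}{rrrrrrr}
15&7&7&7&1&1&3\\
7&7&3&3&1&1&3\\
7&3&7&3&1&1&3\\
7&3&3&7&1&1&3\\
4&4&4&4&4&0&0\\
4&4&4&4&0&4&0\\
12&12&12&12&0&0&4
\end{array}\right].
\end{equation}
The row sums of $Q$ are $41,25,25,25,20,20,52$. So $\Gamma$ has the valencies
stated in Theorem \ref{theo:main}. It is connected, because any two vertices
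of $P_0$ are adjacent and every vertex has a neighbour in $P_0$.

\subsection{Proof of Theorem \ref{theo:main}}

Let $\ii=\sqrt{-1}$. The characters of the additive group of $R$ are
$\chi_c(x)=\ii^{\,\beta(cx)}$, where $c\in R$. For $D\subset R$ let
$\chi_c(D)=\sum_{x\in D}\chi_c(x)$. Let $M_c$ be the Hermitian matrix
$\bigl(\chi_c(D_{jl})\bigr)_{0\le j,l\le3}$, and let $v=(1,-1,1,1)^T$.

\begin{pro}\label{pro:char}
The following hold.
\begin{enumerate}
\item If $c\in U_+\cup U_-$, then $M_cv=0$ and $M_c^2=16I-4vv^T$.
\item If $c\in T$, then $M_c\one=0$ and $M_c^2=16I-4J$.
\item If $c\in W_+\cup W_-$, then $M_c^2=16I$.
\end{enumerate}
\end{pro}
{\bf Proof} Every $D_{jl}$ is invariant under multiplication by $\omega$, so
$M_{\omega c}=M_c$. Also $M_{-c}=\overline{M_c}$. It is therefore enough to
treat $c=1$, $c=2$ and $c=\pi$. The coordinates listed in \S3.1 give the
following values. The last row is obtained from the first, since
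multiplication by $\pi$ fixes $T$ and interchanges $U_\pm$ with $W_\pm$.
$$\begin{array}{c|ccccc}
&T&U_+&U_-&W_+&W_-\\ \hline
\chi_1&-1&1&1&-1-2\ii&-1+2\ii\\
\chi_2&3&-1&-1&-1&-1\\
\chi_\pi&-1&-1-2\ii&-1+2\ii&1&1
\end{array}$$
{\bf (1)} We obtain
$$M_1=\left[\begin{array}{cccc}
-1&1&1-2\ii&1+2\ii\\
1&-1&-1-2\ii&-1+2\ii\\
1+2\ii&-1+2\ii&-1&-1\\
1-2\ii&-1-2\ii&-1&-1
\end{array}\right]=-ww^T+2\ii\,(qp^T-pq^T),$$
where $w=(1,-1,-1,-1)^T$, $p=(1,1,0,0)^T$ and $q=(0,0,1,-1)^T$. The vectors
$v,w,p,q$ are mutually orthogonal, with squared norms $4,4,2,2$. Hence
$M_1v=0$, $M_1w=-4w$, $M_1p=4\ii q$ and $M_1q=-4\ii p$. So $M_1^2=16I$ on
$v^\perp$, and (1) follows.\\
{\bf (2)} We obtain $M_2=4\Pi-J$, where $\Pi$ is the matrix of the permutation
$(0\ 1)(2\ 3)$. Hence $M_2\one=0$ and $M_2^2=16I-8J+4J$.\\
{\bf (3)} We obtain
$$M_\pi=\left[\begin{array}{cccc}
-1&-1-2\ii&1+2\ii&1+2\ii\\
-1+2\ii&3&1&1\\
1-2\ii&1&3&-1\\
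1-2\ii&1&-1&3
\end{array}\right]=4I-zz^*,$$
where $z=(1+2\ii,1,-1,-1)^T$. Since $z^*z=8$, we have $M_\pi^2=16I$.\qed\\

Let $A$ be the adjacency matrix of $\Gamma$. We let it act on the complex
functions on $P\cup C$, and we decompose this space orthogonally as follows.
Let $H_0$ be the $7$-dimensional space of functions that are constant on each
$P_j$ and each $C_k$. For $c\in R\setminus\{0\}$, let $H_c$ be the
$4$-dimensional space of functions $f$ that vanish on $C$ and have the form
$f(j,x)=\xi_j\chi_c(x)$. For $k=0,1,2$ and $m=1,2,3$, let $g_{k,m}$ be the
function supported on $C_k$ with $g_{k,m}([k,t])=\ii^{\,mt}$. The spaces $H_0$
and $H_c$ and the nine functions $g_{k,m}$ are mutually orthogonal. They span
a space of dimension $7+60+9=76$.

Let $f\in H_c$ have coefficient vector $\xi$. By Definition
\ref{dfe:graph} (1), the restriction of $Af$ to $P$ is the element of $H_c$
with coefficient vector $M_c\xi$.

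Let $f_{k,m}$ be the function that equals $\ii^{\,m\lambda_k}$ on $P$ and
vanishes on $C$. It lies in $H_c$ with $c=m\omega^k$. Its coefficient vector
is $v$ if $m$ is odd, and is $\one$ if $m=2$. As $(k,m)$ varies, $c$ runs once
through $U_+\cup T\cup U_-$. For these nine elements $c$, let $H_c'$ be the
orthogonal complement of $f_{k,m}$ in $H_c$. For $c\in W_+\cup W_-$, let
$H'_c=H_c$. We now compute $A^2$ on each piece.\\

\noindent
{\bf (i) The spaces $H'_c$.} The characteristic function of
$\{p\in P\mid\lambda_k(p)=t\}$ is a linear combination of $f_{k,1}$,
$f_{k,2}$, $f_{k,3}$ and the characteristic function of $P$. The same holds
for its complement in $P$. Every $f\in H_c'$ is orthogonal to all these
functions, so $Af$ vanishes on $C$. By Proposition \ref{pro:char}, the space
$H'_c$ is invariant under $A$, and $A^2=16I$ on it.\\

\noindent
{\bf (ii) The functions $f_{k,m}$ and $g_{k,m}$.} Let
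$\varepsilon_0=\varepsilon_1=1$ and $\varepsilon_2=-1$. Since
$\sum_t\ii^{\,mt}=0$, Definition \ref{dfe:graph} (2), (3), (4) give
$$Ag_{k,m}=\varepsilon_kf_{k,m}.$$
By Proposition \ref{pro:char} (1) and (2), the function $Af_{k,m}$ vanishes on
$P$. The sum of $f_{k,m}$ over $P$ is zero, so
$$(Af_{k,m})([l,t])=\varepsilon_l\sum_{\lambda_l(p)=t}\ii^{\,m\lambda_k(p)}.$$
By (\ref{equ:OA}), this equals $16\varepsilon_k\ii^{\,mt}$ if $l=k$, and it is
zero if $l\ne k$. Thus $Af_{k,m}=16\varepsilon_kg_{k,m}$. Hence $A^2=16I$ on
the span of $f_{k,m}$ and $g_{k,m}$.\\

\noindent
{\bf (iii) The space $H_0$.} Here $A$ acts as the matrix $Q$ in (\ref{equ:Q}).
Let $\alpha\in H_0$ take the values $5,3,3,3,2,2,6$ on the seven cells. Then
$A\alpha=32\alpha$ and
$$\|\alpha\|^2=16\cdot25+48\cdot9+8\cdot4+4\cdot36=1008=32^2-16.$$
Every row of $Q-4I$ is a linear combination of $(7,3,3,3,1,1,3)$ and
$(1,1,1,1,0,0,0)$. So $4$ is an eigenvalue of $Q$ of multiplicity at least
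$5$. Since $\tr Q=48$, the remaining eigenvalue is $48-32-20=-4$.\\

By (i), (ii) and (iii), the matrix $A^2-16I$ vanishes on $\alpha^\perp$ and
sends $\alpha$ to $\|\alpha\|^2\alpha$. Therefore
$A^2=16I+\alpha\alpha^T$. The multiplicities $a$ and $b$ of $4$ and $-4$
satisfy $a+b=75$ and $32+4(a-b)=\tr A=60$. So $a=41$ and $b=34$. This proves
Theorem \ref{theo:main}.\qed

\subsection{Proof of Theorem \ref{theo:loops}}

The matrix $B$ commutes with $B^2=16I+\alpha\alpha^T$ and is nonnegative.
Hence $B\alpha=32\alpha$, and the other $75$ eigenvalues of $B$ are $\pm4$. It
follows that $\tr B\equiv4\pmod 8$, so the diagonal of $B$ is not zero.

Suppose that $G=B-I$ is the adjacency matrix of a simple graph. Then
$(G^3)_{xx}$ is twice the number of triangles through $x$. We have
$B^3=16B+32\alpha\alpha^T$ and $B_{xx}=1$, so
$$(G^3)_{xx}=(16+32\alpha_x^2)-3(16+\alpha_x^2)+3-1=29\alpha_x^2-30.$$
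This number is odd when $\alpha_x=3$, a contradiction.\qed

\section{The spectrum $\{30^{(1)},3^{(20)},(-3)^{(30)}\}$}

In this section we assume that $A$ is a symmetric $(0,1)$-matrix with this
spectrum, and we derive a contradiction. Since $\tr A=0$, the graph is simple.
We use the notation of \S2, with $n=51$, $\rho=30$, $\theta=3$ and $m_2=891$.

\subsection{The valency partition}

Let $V_a=\{x\mid\alpha_x=a\}$.

\begin{pro}\label{pro:partition}
The vertex set is $V_2\cup V_3\cup V_5\cup V_6$, and these sets have $15$,
$5$, $30$, $1$ elements respectively. This partition is equitable, with
quotient matrix
$$\left[\begin{array}{rrrr}
2&0&10&1\\
0&0&18&0\\
5&3&25&1\\
15&0&30&0
\end{array}\right].$$
\end{pro}
{\bf Proof} By (\ref{equ:basic}), all the products $\alpha_x\alpha_y$ are
integers. So there is a squarefree integer $D$ such that every $\alpha_x$ is a
positive integer multiple of $\sqrt D$. Since $D$ divides $m_2=3^4\cdot11$, we
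have $D\in\{1,3,11,33\}$. Also $\alpha_x^2=d_x-9\le41$. Proposition
\ref{pro:moments} (1) and (2) give
$$m_3=21m_1,\qquad m_4=m_1^2-19710,\qquad 39501\le m_1^2\le40581.$$

If $D\ge11$, then $\alpha_x^2=D$ for every $x$. This is impossible, since $51$
does not divide $891$. If $D=3$, then $9$ divides $m_4$, and hence $9$ divides
$m_1^2$. So $m_1^2=27j^2$ for an integer $j$. This is also impossible, since
$27\cdot38^2=38988$ and $27\cdot39^2=41067$. Thus $D=1$, and
$\alpha_x\in\{1,\dots,6\}$ for every $x$.

Now $199\le m_1\le201$ and $m_1\equiv m_3\equiv0\pmod3$. Hence $m_1=201$,
$m_3=4221$ and $m_4=20691$. It follows that
\begin{align*}
&\sum_x(\alpha_x-2)(\alpha_x-3)(\alpha_x-5)(\alpha_x-6)\\
&\qquad=m_4-16m_3+91m_2-216m_1+180\,n=0.
\end{align*}
The summand is positive for $\alpha_x=1$ and for $\alpha_x=4$. So $V_1$ and
$V_4$ are empty. The sizes of the other four sets are determined by
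$m_0,\dots,m_3$ through a Vandermonde system, whose solution is $15,5,30,1$.

Let $x$ be a vertex, and let $a_j$ be the number of its neighbours in $V_j$.
The three equations in Proposition \ref{pro:moments} (3) give the following
table. The second column comes from summing $(\alpha_y-2)(\alpha_y-6)$ over
the neighbours $y$ of $x$. The third comes from the valency, and the fourth
from $\sum_{y\sim x}\alpha_y=30\alpha_x$.
$$\begin{array}{c|ccc}
\alpha_x&a_3+a_5&a_2+a_6&2a_6-a_3\\ \hline
2&10&3&2\\
3&18&0&0\\
5&28&6&-1\\
6&30&15&0
\end{array}$$
We have $a_6\le1$, since $|V_6|=1$. If $\alpha_x=2$, then $a_3\ge0$ forces
$a_6=1$. If $\alpha_x=3$ or $\alpha_x=6$, then $a_6=0$. In particular, the
vertex in $V_6$ has $a_3=0$ and $a_5=30$. Therefore $a_6=1$ when $\alpha_x=5$.
The table now determines all the $a_j$.\qed

\subsection{Proof of Theorem \ref{theo:51}}

Let $A_{ab}$ be the block of $A$ with rows in $V_a$ and columns in $V_b$. We
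put
$$B=J-A_{55},\qquad Y=A_{22},\qquad N=A_{52},\qquad K=J-A_{53}.$$
By Proposition \ref{pro:partition}, we have $B=I+X$, where $X$ is the
adjacency matrix of a $4$-regular simple graph on $30$ vertices. The matrix
$Y$ is the adjacency matrix of a $2$-regular simple graph on $15$ vertices.
The matrix $N$ has row sums $5$ and column sums $10$. The matrix $K$ has row
sums $2$ and column sums $12$. The blocks $(5,5)$, $(5,2)$, $(5,3)$, $(2,2)$
and $(3,3)$ of $A^2=9I+\alpha\alpha^T$ become
\begin{align}
&B^2+NN^T+KK^T=9I+3J,\label{equ:55}\\
&BN=NY+J,\qquad BK=2J,\label{equ:52}\\
&N^TN=9I+3J-Y^2,\qquad K^TK=9I+3J.\label{equ:22}
\end{align}

\begin{pro}\label{pro:triangles}
The graph $Y$ is a disjoint union of five triangles.
\end{pro}
{\bf Proof} Let $t$ and $\tau$ be the numbers of triangles in $X$ and in $Y$.
We multiply (\ref{equ:55}) by $B$ and take traces. The right hand side gives
$9\cdot30+3\cdot150=720$. By (\ref{equ:52}) and (\ref{equ:22}), the terms on
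the left hand side give
\begin{align*}
\tr B^3&=30+3\cdot120+6t=390+6t,\\
\tr(N^TBN)&=\tr\bigl((9I+3J-Y^2)Y\bigr)+150=240-6\tau,\\
\tr(K^TBK)&=120.
\end{align*}
Hence $\tau=5+t$. A $2$-regular graph on $15$ vertices has at most five
triangles, and it has five only if it is their disjoint union.\qed

\begin{pro}\label{pro:specX}
The spectrum of $X$ is
$$\{4^{(1)},\,2^{(10)},\,1^{(4)},\,(-1)^{(4)},\,(-2)^{(10)},\,(-4)^{(1)}\}.$$
\end{pro}
{\bf Proof} By Proposition \ref{pro:triangles}, the spectrum of $Y$ on
$\one^\perp$ is $\{2^{(4)},(-1)^{(10)}\}$. By (\ref{equ:22}), the matrices $N$
and $K$ have full column rank. By (\ref{equ:52}), we have $BNf=NYf$ and
$BKh=0$ for vectors $f$ and $h$ orthogonal to $\one$. So the sum of the column
spaces of $N$ and $K$ is $B$-invariant, and the spectrum of $B$ on it is
$$\{5^{(1)},\,2^{(4)},\,(-1)^{(10)},\,0^{(4)}\}.$$
This space contains $\one$, and its orthogonal complement has dimension $11$.
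On that complement, (\ref{equ:55}) reads $B^2=9I$. Since $\tr B=30$, the
eigenvalues $3$ and $-3$ have multiplicities $10$ and $1$. Finally,
$X=B-I$.\qed\\

By Proposition \ref{pro:specX}, the $4$-regular graph $X$ is connected and
bipartite. So we may write
$$X=\left[\begin{array}{cc}0&M\\M^T&0\end{array}\right],$$
where $M$ is a $(0,1)$-matrix of order $15$ with all row and column sums equal
to $4$. The spectrum of $MM^T$ is $\{16^{(1)},4^{(10)},1^{(4)}\}$. Let $F$ be
the orthogonal projection onto $\ker(MM^T-I)$. Then
\begin{equation}\label{equ:F}
MM^T=4I+\tfrac45J-3F.
\end{equation}
Let $E$ be the orthogonal projection onto the $4$-dimensional space
$\ker(X-I)$. If $f$ runs through an orthonormal basis of the image of $F$,
then $\frac1{\sqrt2}(f,M^Tf)$ runs through an orthonormal basis of the image
of $E$. Hence the upper left block of $E$ is $\frac12F$.

We claim that $15E$ is an integer matrix. Let $L$ be the $15\times5$ incidence
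matrix between the vertices and the triangles of $Y$, and let
$L_0=L-\frac15J$. Then
$$JL_0=0,\qquad YL_0=2L_0,\qquad L_0^TL_0=3\bigl(I-\tfrac15J\bigr).$$
The matrix $Z=NL_0=NL-J$ has integer entries. By (\ref{equ:52}) and
(\ref{equ:22}),
$$XZ=Z,\qquad Z^TZ=5L_0^TL_0=15\bigl(I-\tfrac15J\bigr).$$
So $Z$ has rank $4$, its columns span $\ker(X-I)$, and all its nonzero
singular values equal $\sqrt{15}$. Therefore $15E=ZZ^T$, which proves the
claim.

By the claim and (\ref{equ:F}), the matrix
$$\tfrac{15}2F=10I+2J-\tfrac52MM^T$$
has integer entries. Thus every entry of $MM^T$ is even. The off-diagonal
entries of $MM^T$ have sum $15\cdot(16-4)=180$, and the sum of their squares
is
$$\tr\bigl((MM^T)^2\bigr)-15\cdot4^2=(256+160+4)-240=180.$$
But an even nonnegative integer $m$ satisfies $m^2\ge2m$, so the second sum is
at least $360$. This contradiction proves Theorem \ref{theo:51}.\qed

\section{An additional remark}

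In the graph of Theorem \ref{theo:main}, two of the valency classes are unions
of cliques, and they are attached to the remaining vertices in complementary
ways. The following parameter set for a simple graph has the same shape, with
triangles in place of the cliques of size $4$. It has $99$ vertices and
spectrum $\{44^{(1)},2^{(78)},(-10)^{(20)}\}$, so that the analogue of
(\ref{equ:basic}) is $A^2+8A-20I=\alpha\alpha^T$. The vector $\alpha$ takes
the values $3,4,5,6$ on classes of sizes $6,27,54,12$. The valencies are
$29,36,45,56$, and the quotient matrix is
$$\left[\begin{array}{rrrr}
2&9&18&0\\
2&8&18&8\\
2&9&26&8\\
0&18&36&2
\end{array}\right].$$
Neither of the two obstructions in \S3.3 applies here. The trace is zero, and
$(A^3)_{xx}=44\alpha_x^2-8d_x$ is even for every $x$. We do not know whether
such a graph exists. If it does, then de Caen's question has a negative answer
for simple graphs as well.

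\noindent
2020 Mathematics Subject Classification.

Primary: 05C50, Secondary: 05B20, 05E30.\\

\noindent
Key words and phrases.

Graph with three eigenvalues, valency, multiplicative design, equitable
partition, difference family

\end{document}
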